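\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\RD}{\mathbb{R}^D}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PD}{\vec{\mathcal{P}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\vF}{\vec{F}}
\newcommand{\vH}{\vec{H}}
\newcommand{\vP}{\vec{P}}
\newcommand{\vG}{\vec{\Gamma}}
\newcommand{\jet}{\mathscr{J}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\snorm}[1]{\|#1\|_\infty}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Weak Finiteness Principle for Vector-Valued Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

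\begin{abstract}
In this paper, we give a short proof of the weak finiteness principle of Jiang, Luli, and O'Neill, using only Taylor's theorem, Helly's theorem, and cutoff functions. We then recover their finiteness number $2^{\dim\PD}$ for smooth selection and for vector-valued shape fields.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m$, $n$, $D$. For an $m$-times continuously differentiable map $\vF:\Rn\to\RD$, we set
\[
\norm{\vF}_{C^m(\Rn,\RD)}:=\max_{|\alpha|\le m}\sup_{x\in\Rn}\snorm{\partial^\alpha\vF(x)},
\quad
\norm{\vF}_{\dot C^m(\Rn,\RD)}:=\max_{|\alpha|=m}\sup_{x\in\Rn}\snorm{\partial^\alpha\vF(x)},
\]
where $\snorm{\cdot}$ is the maximum norm on $\RD$. The spaces $C^m(\Rn,\RD)$ and $\dot C^m(\Rn,\RD)$ consist of the maps for which the respective quantity is finite. The space $C^{m-1,1}(\Rn,\RD)$ consists of the maps with bounded Lipschitz derivatives through order $m-1$. We norm it by the first formula, with the understanding that all bounds on $m$-th derivatives hold almost everywhere.

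Let $\PP$ be the space of real polynomials on $\Rn$ of degree at most $m-1$, and let $\PD:=\PP^D$. The \underline{jet} $\jet_x\vF\in\PD$ is the Taylor polynomial of $\vF$ of degree $m-1$ at $x$. Throughout,
\[
d:=\dim\PD=D\binom{n+m-1}{m-1}.
\]
We write $|S|$ for the cardinality of $S$ and $B(x,r)$ for the closed Euclidean ball. The letter $C$ stands for a constant determined by $m,n,D$, whose value may change from line to line.

Given $E\subset\Rn$ and convex sets $K(x)\subset\RD$ for $x\in E$, we call $\vF:\Rn\to\RD$ a \underline{selection} on $E$ if $\vF(x)\in K(x)$ at every $x\in E$. The following question motivates this paper.

\begin{problem}\label{problem}
Decide whether there is a selection on $E$ of class $C^m$ or $C^{m-1,1}$, and find the least possible norm up to a factor determined by $m,n,D$.
\end{problem}

C. Fefferman, A. Israel, and G. K. Luli reduced Problem \ref{problem} to sets of bounded cardinality.

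\begin{theorem}[Finiteness Principle for Smooth Selection \cite{FIL16}]\label{thm:FIL}
There are constants $k^\sharp$ and $C^\sharp$, determined by $m,n,D$, with the following property. Let $E\subset\Rn$, let $K(x)\subset\RD$ be convex for $x\in E$, and assume that either
\begin{itemize}
\item[(A)] $\X=C^m(\Rn,\RD)$ and $E$ is finite, or
\item[(B)] $\X=C^{m-1,1}(\Rn,\RD)$ and each $K(x)$ is closed.
\end{itemize}
If every $S\subset E$ with $|S|\le k^\sharp$ admits a selection of $\X$-norm at most $1$, then $E$ admits a selection of $\X$-norm at most $C^\sharp$.
\end{theorem}

Case (B) is stated in \cite{FIL16} for $E=\Rn$; for other $E$, put $K(x)=\RD$ off $E$. One calls $k^\sharp$ a \underline{finiteness number}. F. Jiang, G. K. Luli, and K. O'Neill obtained the following value for it.

\begin{theorem}[\cite{JLO}, Theorem 1.3]\label{thm:selection}
Theorem \ref{thm:FIL} holds with $k^\sharp=2^d$.
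\end{theorem}

The number $2^d$ first appeared in the scalar case, in the work of E. Bierstone and P. Milman \cite{BM07} and of P. Shvartsman \cite{Shv08} on Fefferman's finiteness principle \cite{F05}. For scalar interpolation with $m=2$, the optimal number is $3\cdot2^{n-1}$; see \cite{Shv87}.

Theorem \ref{thm:selection} rests on the main theorem of \cite{JLO}, which is known as a ``weak finiteness principle'' because its constant grows with the number of points. Our purpose is to give a simple proof of that theorem.

\begin{theorem}\label{thm:main}
Let $\X$ be $C^m(\Rn,\RD)$, $\dot C^m(\Rn,\RD)$, or $C^{m-1,1}(\Rn,\RD)$. Let $S\subset\Rn$ be finite, and let $\vec G(x)\subset\PD$ be convex for $x\in S$. Call $\vF\in\X$ a \underline{solution} on $S'\subset S$ if $\jet_x\vF\in\vec G(x)$ for all $x\in S'$.

If every $S'\subset S$ with $|S'|\le2^d$ admits a solution with $\norm{\vF}_\X\le1$, then $S$ admits a solution with $\norm{\vF}_\X\le\gamma(|S|)$.

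One may take $\gamma(N)=C_0^N(N!)^m$, where $C_0=C_0(m,n,D)\ge1$.
\end{theorem}

Theorem 1.4 of \cite{JLO} is this statement for the first two spaces, with the extra hypothesis $\diam S\le1$ and with $\gamma$ unspecified. (It also allows $m=0$, in which case $\PD=\{0\}$ and $\vF=0$ is a solution.)

We now outline the proof. Suppose $|S|>2^d$. We cut $S$ at a wide gap, set the smaller part aside, and repeat with the larger part. After $d+1$ cuts we have $d+2$ pieces, and we pick a point $x_0$ in the last one. By induction on $|S|$, any $d+1$ pieces have a common solution. Helly's theorem then provides a solution on each piece, all with the same jet at $x_0$. Since the jets agree, cutoff functions join these solutions into one.

The closest earlier argument is Shvartsman's proof of the scalar case in \cite{Shv08}, which adapts his work on Lipschitz selection \cite{Shv02}. The idea of inducting on $|S|$ and applying Helly's theorem at a well-chosen point is his. He passes to polynomial fields by the Whitney--Glaeser extension theorem, constructs a metric on the space of jets, and replaces $S$ by a metric tree with a vertex of high degree. The proof in \cite{JLO} also passes to polynomial fields. It then uses the cluster trees and dual cluster norms of \cite{BM07}, approximation by polytopes, and two applications of linear programming duality. Our pieces correspond to the branches along a single trunk of such a cluster tree, and our patching estimate is the classical one from \cite{W34}.

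The simplification comes from applying Helly's theorem to jets of globally defined functions and patching those functions directly. We never examine the geometry inside a piece, so we need no tree and no estimates along chains of points. We also need no extension theorem, no metric on jets, and no duality, and one argument serves for all three spaces. The entire proof is in Sections \ref{sec:clusters} and \ref{sec:proof}, which quote only the theorems of Taylor and Helly. Sections \ref{sec:background} and \ref{sec:shape} derive the remaining theorems of \cite{JLO}. As in that paper, these consequences also rely on \cite{FIL16}.

For the wider subject of extension and selection, which began with H. Whitney \cite{W34} and G. Glaeser \cite{G58}, we refer the reader to Y. Brudnyi and P. Shvartsman \cite{BS94}, to \cite{F05,FIL16,FS18}, and to the references given there.

\section{Background and main results}\label{sec:background}

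Nothing in this section is used in the proof of Theorem \ref{thm:main}.

\subsection{Whitney fields}

A \underline{Whitney field} on a finite set $S\subset\Rn$ is a family $(\vP^x)_{x\in S}$ of elements of $\PD$. Its seminorm is
\[
\norm{(\vP^x)_{x\in S}}_{\dot W^m(S)}:=\max_{\substack{x,y\in S,\ x\ne y\\|\alpha|\le m-1}}\frac{\snorm{\partial^\alpha(\vP^x-\vP^y)(x)}}{|x-y|^{m-|\alpha|}},
\]
taken to be $0$ if $|S|\le1$. We record Taylor's theorem and Whitney's extension theorem, applied to each component; see \cite{W34} and \cite[Chapter VI]{St70}.

\begin{lemma}\label{lem:whitney}
Let $S\subset\Rn$ be finite.
\begin{enumerate}
\item If $\vF\in\dot C^m(\Rn,\RD)$, then $\norm{(\jet_x\vF)_{x\in S}}_{\dot W^m(S)}\le C\norm{\vF}_{\dot C^m(\Rn,\RD)}$.
\item Every Whitney field on $S$ of seminorm at most $M$ equals $(\jet_x\vF)_{x\in S}$ for some $\vF$ with $\norm{\vF}_{\dot C^m(\Rn,\RD)}\le CM$.
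\end{enumerate}
\end{lemma}

\subsection{Shape fields}

The next two notions come from \cite{FIL16} for $D=1$ and from \cite{JLO} in general.

\begin{definition}
A \underline{shape field} on a finite set $E\subset\Rn$ is a family of possibly empty convex sets $\vG(x,M)\subset\PD$, indexed by $x\in E$ and $M>0$, such that $\vG(x,M')\subset\vG(x,M)$ whenever $M'\le M$.
\end{definition}

\begin{definition}\label{def:convex}
Let $C_w,\delta_{\max}>0$. A shape field is \underline{$(C_w,\delta_{\max})$-convex} if
\[
\jet_x(Q_1^2\vP_1+Q_2^2\vP_2)\in\vG(x,C_wM)
\]
whenever $x\in E$, $M>0$, $0<\delta\le\delta_{\max}$, $\vP_1,\vP_2\in\vG(x,M)$, and $Q_1,Q_2\in\PP$ satisfy
\begin{enumerate}
\item $\snorm{\partial^\alpha(\vP_1-\vP_2)(x)}\le M\delta^{m-|\alpha|}$ for $|\alpha|\le m-1$;
\item $|\partial^\alpha Q_i(x)|\le\delta^{-|\alpha|}$ for $|\alpha|\le m-1$ and $i=1,2$;
\item $\jet_x(Q_1^2+Q_2^2)=1$.
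\end{enumerate}
\end{definition}

\subsection{Consequences of the main theorem}

We first quote the scalar Finiteness Principle for Shape Fields.

\begin{theorem}[\cite{FIL16}, Section III.1]\label{thm:SF}
Let $D=1$. There is $k^\sharp=k^\sharp(m,n)$ with the following property.

Let $\vG$ be a $(C_w,\delta_{\max})$-convex shape field on $E$, let $Q_0$ be a cube of side $\delta_{Q_0}\le\delta_{\max}$, let $x_0\in E\cap5Q_0$, and let $M_0>0$. Assume that every $S\subset E$ with $|S|\le k^\sharp$ carries a Whitney field $(\vP^x)_{x\in S}$ of seminorm at most $M_0$ with $\vP^x\in\vG(x,M_0)$ for $x\in S$.

Then there are $\vP^0\in\vG(x_0,M_0)$ and $\vF\in C^m(Q_0,\RD)$ such that
\begin{itemize}
\item $\jet_x\vF\in\vG(x,C_*M_0)$ for $x\in E\cap Q_0$, and
\item $\snorm{\partial^\alpha(\vF-\vP^0)(x)}\le C_*M_0\delta_{Q_0}^{m-|\alpha|}$ for $x\in Q_0$ and $|\alpha|\le m$.
\end{itemize}
Here $C_*$ is determined by $m,n,C_w$.
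\end{theorem}

In Section \ref{sec:shape} we combine this with Theorem \ref{thm:main} to obtain the vector-valued version.

\begin{theorem}[\cite{JLO}, Theorems 2.4 and 2.5]\label{thm:SFvector}
Theorem \ref{thm:SF} holds for every $D\ge1$, with $k^\sharp=2^d$ and with $C_*$ determined by $m,n,D,C_w$.
\end{theorem}

The result on selections follows without shape fields.

\begin{proof}[Proof of Theorem \ref{thm:selection} via Theorem \ref{thm:main}]
Let $k^\sharp$ and $C^\sharp$ be as in Theorem \ref{thm:FIL}, and put $\gamma:=\gamma(k^\sharp)$. Assume that every subset of $E$ with at most $2^d$ points admits a selection of norm at most $1$. By Theorem \ref{thm:main} with $\vec G(x)=\{\vP\in\PD:\vP(x)\in K(x)\}$, every subset with at most $k^\sharp$ points admits a selection of norm at most $\gamma$. Applying Theorem \ref{thm:FIL} to the sets $\gamma^{-1}K(x)$ and multiplying by $\gamma$, we obtain a selection on $E$ of norm at most $\gamma C^\sharp$.
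\end{proof}

\section{Clusters and cutoff functions}\label{sec:clusters}

In this section, we cut $S$ into pieces and construct a cutoff function for each piece.

\begin{lemma}\label{lem:cut}
Let $k\ge0$ be an integer, and let $S\subset\Rn$ have $N>2^k$ points. There exist a partition of $S$ into nonempty sets $S_0,\dots,S_{k+1}$, a point $x_0\in S_0$, and numbers $\delta_1,\dots,\delta_{k+1}>0$ such that
\begin{equation}\label{eq:cut}
S_i\subset B(x_0,\delta_i)\quad\text{and}\quad\dist(S_i,S\setminus S_i)\ge\delta_i/N\qquad(1\le i\le k+1).
\end{equation}
\end{lemma}

\begin{proof}
Any $V\subset S$ with $|V|\ge2$ can be cut into two nonempty parts at distance at least $\diam(V)/N$. Indeed, project $V$ orthogonally onto the line through two of its points at maximal distance. The images divide a segment of length $\diam V$ into fewer than $N$ gaps, and we cut at the longest gap.

Put $V_1:=S$. For $i=1,\dots,k+1$, let $\delta_i:=\diam V_i$, and cut $V_i$ in this way into parts $S_i$ and $V_{i+1}$, named so that $|V_{i+1}|\ge|S_i|$. Each cut is possible because $|V_i|\ge N/2^{i-1}>1$. Finally, put $S_0:=V_{k+2}$ and pick $x_0\in S_0$.

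The inclusion in \eqref{eq:cut} holds because $V_i$ contains both $S_i$ and $x_0$. Each point of $S\setminus S_i$ was separated from $S_i$ by the $j$-th cut for some $j\le i$, so its distance to $S_i$ is at least $\delta_j/N\ge\delta_i/N$.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $\X$ be as in Theorem \ref{thm:main}, let $N\ge1$ and $\delta>0$, and let $A\subset B(x_0,\delta)$ be nonempty. There is $\theta\in C^\infty(\Rn)$ such that
\begin{enumerate}
\item $\theta=1$ near each point of $A$, and $\theta=0$ near each $x$ with $\dist(x,A)\ge\delta/N$;
\item $\norm{\theta\vH}_\X\le CN^m\norm{\vH}_\X$ for every $\vH\in\X$ with $\jet_{x_0}\vH=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r:=\delta/(4N)$. Let $\theta$ be the indicator function of the $2r$-neighborhood of $A$, convolved with a standard mollifier supported in $B(0,r)$. Then (1) holds, $\theta$ is supported in $B(x_0,2\delta)$, and $|\partial^\beta\theta|\le C(N/\delta)^{|\beta|}$ for $|\beta|\le m$.

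If $\jet_{x_0}\vH=0$, Taylor's theorem gives $\snorm{\partial^\beta\vH(x)}\le C\delta^{m-|\beta|}\norm{\vH}_\X$ for $x\in B(x_0,2\delta)$ and $|\beta|\le m$. By the product rule,
\[
\snorm{\partial^\alpha(\theta\vH)(x)}\le CN^m\delta^{m-|\alpha|}\norm{\vH}_\X\qquad(x\in\Rn,\ |\alpha|\le m).
\]
This proves (2) if $\X=\dot C^m(\Rn,\RD)$ or if $\delta\le1$. Otherwise, $|\partial^\beta\theta|\le CN^m$ and $\snorm{\partial^\beta\vH(x)}\le\norm{\vH}_\X$ for all $|\beta|\le m$, and the product rule gives (2) directly.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We induct on $N=|S|$. For $N\le2^d$ the hypothesis gives the conclusion, since $\gamma(N)\ge1$. Let $N>2^d$ and $M:=\gamma(N-1)$. By induction, every proper subset of $S$ admits a solution with $\norm{\vF}_\X\le M$.

Take $S_0,\dots,S_{d+1}$, $x_0$, and $\delta_1,\dots,\delta_{d+1}$ from Lemma \ref{lem:cut} with $k=d$. Consider the $d+2$ convex subsets
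\[
\KK_i:=\bigl\{\jet_{x_0}\vF:\ \vF\text{ is a solution on }S_i,\ \norm{\vF}_\X\le M\bigr\}\qquad(0\le i\le d+1)
\]
of the $d$-dimensional space $\PD$. For each $j$, the proper subset $S\setminus S_j$ admits a solution with $\norm{\vF}_\X\le M$, and its jet at $x_0$ lies in every $\KK_i$ with $i\ne j$. By Helly's theorem (Lemma \ref{lem:helly}), all the $\KK_i$ have a common point. That is, there are solutions $\vF_i$ on $S_i$ with
\[
\norm{\vF_i}_\X\le M\quad\text{and}\quad\jet_{x_0}(\vF_i-\vF_0)=0\qquad(0\le i\le d+1).
\]

For $1\le i\le d+1$, let $\theta_i$ be given by Lemma \ref{lem:cutoff} with $A=S_i$ and $\delta=\delta_i$. Define
\[
\vF:=\vF_0+\sum_{i=1}^{d+1}\theta_i\,(\vF_i-\vF_0).
\]
By \eqref{eq:cut}, $\theta_i$ equals $1$ near $S_i$ and $0$ near $S\setminus S_i$. Hence $\vF=\vF_i$ near $S_i$ for each $i=0,\dots,d+1$, so $\vF$ is a solution on $S$. With $C$ as in Lemma \ref{lem:cutoff}(2) and $C_0:=1+2(d+1)C$, we have
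\[
\norm{\vF}_\X\le M+(d+1)\,CN^m\cdot2M\le C_0N^mM=\gamma(N).\qedhere
\]
\end{proof}

The same proof gives the refinement found in \cite{Shv08} for $D=1$: if every $\vec G(x)$ has dimension at most $\ell$, then $2^d$ may be replaced by $2^{\ell+1}$. One takes $k=\ell+1$ in Lemma \ref{lem:cut} and applies Helly's theorem to the $\ell+2$ sets $\KK_0\cap\KK_i$, $1\le i\le\ell+2$, all of which lie in $\vec G(x_0)$.

\section{The finiteness principle for vector-valued shape fields}\label{sec:shape}

In this section, we reduce Theorem \ref{thm:SFvector} to the scalar case by the gradient trick of \cite{FL14,FIL16}, following \cite[Section 5]{JLO}.

Points of $\R^{n+D}$ are written $(x,\xi)$, with $x\in\Rn$ and $\xi\in\RD$. Let $\PP^+$ be the space of real polynomials on $\R^{n+D}$ of degree at most $m$, and let $\jet^+_z$ denote the Taylor polynomial of degree $m$ at $z$. For a scalar function $\Phi(x,\xi)$, put $\pi\Phi:=\nabla_\xi\Phi(\cdot,0)$. Then $\pi$ maps $\PP^+$ linearly into $\PD$, and
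\begin{equation}\label{eq:commute}
\pi\jet^+_{(x,0)}\Phi=\jet_x\pi\Phi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:SFvector}]
Assume the hypotheses of Theorem \ref{thm:SF}, with $D$ arbitrary and $k^\sharp=2^d$. Let $k^+$ be the finiteness number of the scalar theorem for $(m+1,n+D)$ in place of $(m,n)$.

Let $S\subset E$ with $|S|\le k^+$. By Lemma \ref{lem:whitney}(2), the sets $\vec G(x)=(CM_0)^{-1}\vG(x,M_0)$ satisfy the hypothesis of Theorem \ref{thm:main} for $\X=\dot C^m(\Rn,\RD)$. That theorem and Lemma \ref{lem:whitney}(1) yield a Whitney field on $S$ with
\begin{equation}\label{eq:field}
\vP^x\in\vG(x,M_0)\ \text{ for }x\in S,\qquad\norm{(\vP^x)_{x\in S}}_{\dot W^m(S)}\le LM_0,
\end{equation}
where $L=L(m,n,D)\ge1$. Define a scalar shape field on $E\times\{0\}$ by
\[
\Gamma^+((x,0),M):=\bigl\{P\in\PP^+:\ P(\cdot,0)\equiv0,\ \pi P\in\vG(x,M/L)\bigr\}.
\]

We check that $\Gamma^+$ is $(LC_w,\delta_{\max})$-convex. Let $z=(x,0)$, $M$, $\delta$, $P_i$, $Q_i$ satisfy the conditions of Definition \ref{def:convex} for $\Gamma^+$, with $m+1$ in place of $m$. Then $\pi P_i\in\vG(x,M/L)\subset\vG(x,M)$. Moreover, $\pi P_i$ and $q_i:=\jet_x(Q_i(\cdot,0))$ satisfy conditions (1)--(3) at $x$, with the same $M$ and $\delta$. Let $P:=\jet^+_z(Q_1^2P_1+Q_2^2P_2)$. Since $P_i(\cdot,0)\equiv0$, we have $P(\cdot,0)\equiv0$, and \eqref{eq:commute} and the product rule give
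\[
\pi P=\jet_x(q_1^2\,\pi P_1+q_2^2\,\pi P_2)\in\vG(x,C_wM).
\]
Thus $P\in\Gamma^+(z,LC_wM)$, as required.

Next, given a field as in \eqref{eq:field}, put $P^{(x,0)}(y,\xi):=\xi\cdot\vP^x(y)$. This polynomial lies in $\Gamma^+((x,0),LM_0)$. On $\{\xi=0\}$, its only derivatives that can be nonzero are the $\partial_y^\alpha\partial_{\xi_j}P^{(x,0)}$, and these are the components of $\partial^\alpha\vP^x$. Hence the field $(P^{(x,0)})_{x\in S}$ has $\dot W^{m+1}$-seminorm at most $LM_0$.

We may therefore apply Theorem \ref{thm:SF} to $\Gamma^+$, with the number $LM_0$, the point $(x_0,0)$, and the cube $Q_0\times Q'$, where $Q'\subset\RD$ is the cube of side $\delta_{Q_0}$ centered at $0$. Let $P^0$, $F$, and $C_*$ be the resulting polynomial, function, and constant. Set $\vP^0:=\pi P^0$ and $\vF:=\pi F\in C^m(Q_0,\RD)$. Then $\vP^0\in\vG(x_0,M_0)$, and \eqref{eq:commute} gives $\jet_x\vF\in\vG(x,C_*M_0)$ for $x\in E\cap Q_0$. Finally, for $x\in Q_0$ and $|\alpha|\le m$,
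\[
\snorm{\partial^\alpha(\vF-\vP^0)(x)}=\max_{1\le j\le D}|\partial_x^\alpha\partial_{\xi_j}(F-P^0)(x,0)|\le C_*LM_0\,\delta_{Q_0}^{m-|\alpha|}.
\]
The conclusion thus holds with the constant $LC_*$.
\end{proof}

In \cite{JLO} the condition on the jets of $\vF$ is written for $E\cap5Q_0$. That form, with $\vF$ defined on $5Q_0$, follows by applying Theorem \ref{thm:SFvector} to the cube $5Q_0$. Indeed, replacing $(\delta,M)$ by $(\delta/5,5^mM)$ in Definition \ref{def:convex} shows that a $(C_w,\delta_{\max})$-convex shape field is also $(5^mC_w,5\delta_{\max})$-convex.

\appendix

\section{Convex sets and Helly's theorem}

We used only the first case of Helly's theorem, which we include with J. Radon's proof \cite{R21}. The sets need not be closed or bounded.

\begin{lemma}\label{lem:helly}
Let $\KK_0,\dots,\KK_{k+1}$ be convex subsets of a real affine space of dimension at most $k$. If any $k+1$ of them have a common point, then all of them do.
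\end{lemma}

\begin{proof}
Pick $p_j\in\bigcap_{i\ne j}\KK_i$ for each $j$. These $k+2$ points are affinely dependent, so $\sum\lambda_jp_j=0$ and $\sum\lambda_j=0$ for some real $\lambda_j$, not all zero. Scale so that the positive $\lambda_j$ add up to $1$. Then
\[
p:=\sum_{\lambda_j>0}\lambda_jp_j=\sum_{\lambda_j<0}|\lambda_j|\,p_j.
\]
For each $i$, at least one of these two convex combinations omits $p_i$, and so $p\in\KK_i$.
\end{proof}

\end{document}
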